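# Unbiased active fluctuations drive overdamped motion against a static force: exact threshold and speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Absolute negative mobility (ANM) is steady motion against an applied force. Białas, Hänggi and Spiechowicz recently found that an overdamped particle in a symmetric periodic potential can drift against the mean of a skewed Poisson shot noise. A static force, however, never lowers the velocity in their model. Here we prove that a single memoryless overdamped particle in one dimension can move against a static force $F$ of either sign. The shot noise needs neither bias nor skewness, only a kick length that depends on position. We also find the exact limits of the effect. For a potential of period $L$ and maximal slope $F_c$ at temperature $D$, unbiased kicks obey $v(F)\ge F-F_c\tanh(FL/2D)$ for $F\ge0$, and symmetric kicks approach this whole curve. ANM is therefore possible exactly when $F_cL>2D$. For the piecewise linear potential this means a barrier higher than the thermal energy.

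## Introduction

A system shows absolute negative mobility when a weak static force of either sign drives it the opposite way. The effect is known for overdamped particles in two-dimensional channels [1] and for periodically driven inertial particles in one dimension [2,3]. A single overdamped coordinate faces a basic obstacle. Two trajectories exposed to the same additive noise cannot overtake each other, so the velocity is a nondecreasing function of the force [3,4]. Overdamped one-dimensional models have avoided this by adding memory or internal states [5,6], a second particle [7], or a second particle with feedback [8]. A recent single-coordinate study postulates the negative response as a constitutive law [9].

Białas, Hänggi and Spiechowicz [10] took another route. Using simulations and a jump-relaxation model, they showed that an overdamped particle can move against the mean of white Poisson shot noise. Their mechanism relies on skewed amplitudes and on fast relaxation between kicks. The bias belongs to the noise itself, and reversing it means mirroring the whole amplitude distribution. Since that noise is additive, the ordering argument still governs the response to a static force. It remained open whether active fluctuations can reverse that response in so small a system, and by how much.

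In this work we answer both questions. We keep the single coordinate, the potentials and the white Poisson statistics of Ref. [10]. We remove the bias and the skewness, and let the kick length depend on position, which we show to be unavoidable. We obtain a necessary and sufficient condition for ANM, the optimal force-velocity curve, and a solvable example with three kick lengths. We also show that locally biased kicks can produce static-force ANM around a time-reversible Gibbs state. All results are analytical.

## Results

### Model

We study the dimensionless Langevin equation

$$\dot x=-U'(x)+F+\eta(t)+\sqrt{2D}\,\xi(t),\tag{1}$$

where $\xi$ is standard Gaussian white noise and $D>0$ is the temperature. The potential is even, $L$-periodic, continuous, piecewise $C^1$ and not constant. We write $F_c=\sup|U'|<\infty$. For barrier height $\Delta U$, the piecewise linear (triangular) potential of Ref. [10] has $F_c=2\Delta U/L$, and the cosine has $F_c=\pi\Delta U/L$.

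The active noise $\eta$ moves a particle from $x$ to $x+z$ at rate $Q(x,dz)$. The kernel $Q$ is periodic in $x$, independent of $F$, and invariant under $(x,z)\to(-x,-z)$. We assume $\sup_x\int(1+|z|)\,Q(x,dz)<\infty$.

We call the kicks *unbiased* if $\int z\,Q(x,dz)=0$ at every $x$. The simplest case is *dichotomous* shot noise,

$$\eta(t)=g(x(t^-))\sum_i\epsilon_i\,\delta(t-t_i).\tag{2}$$

The $t_i$ are Poisson times of constant rate $\lambda$, and the $\epsilon_i=\pm1$ are independent fair signs. The length $g$ is even, periodic and piecewise constant, with $0\le g\le L/2$. All odd moments of the kick vanish at every position.

By mirror symmetry the velocity $v(F)=\lim_{t\to\infty}\langle x(t)\rangle/t$ is odd in $F$. ANM means that the mobility $\mu=v'(0)$ is negative. For unbiased kicks,

$$v(F)=F-\int U'(x)\,p_F(x)\,dx,\tag{3}$$

where $p_F$ is the stationary density of $x$ modulo $L$. Integrals over $x$ run over one period unless limits are shown.

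### Absolute negative mobility under a static force

**Theorem 1.** *Fix $U$ and $D$.*

*(a) For all unbiased kicks and all $F\ge0$,*

$$|v(F)-F|\le F_c\tanh\frac{FL}{2D}.\tag{4}$$

*(b) There is a sequence of dichotomous noises (2) for which $v$ converges to*

$$v_*(F)=F-F_c\tanh\frac{FL}{2D}.\tag{5}$$

*Both $v$ and $v'$ converge uniformly on bounded sets of $F$. The upper limit in (4) is approached in the same sense.*

**Corollary.** *Over all unbiased kicks, and also over dichotomous kicks alone,*

$$\inf\mu=1-\frac{F_cL}{2D}.\tag{6}$$

*Such kicks can therefore produce ANM if and only if $F_cL>2D$. In that case let $F_s$ be the positive root of*

$$F_s=F_c\tanh\frac{F_sL}{2D}.\tag{7}$$

*For every $F_1<F_s$, a single dichotomous noise gives $\mu<0$ and $v(F)<0$ for all $0<F\le F_1$. No unbiased kicks give $v(F)<0$ at any $F\ge F_s$.*

The corollary holds because $v_*(F)/F$ increases with $F>0$, and because $v(F)/F$ in part (b) converges uniformly down to $F=0$.

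The threshold is $\Delta U>D$ for the triangular potential and $\Delta U>2D/\pi$ for the cosine. A high barrier is thus not required. The stall condition (7) has the Curie–Weiss form, with critical temperature $F_cL/2$. For the triangular potential and temperature used in Ref. [10] ($\Delta U=200$, $D=0.01$), Eq. (6) gives $\inf\mu=-19999$, in units of the free mobility.

Part (a) is proved in Methods. Part (b) follows from the next construction.

### Mechanism of the effect

By Eq. (3), unbiased kicks act only by deciding where the particle spends its time. To move against $F>0$, it must stay mostly where $U'>0$. The kicks must therefore detect the sign of $F$ and place the particle on the opposing slope.

Consider first an idealized *relocation network* on the circle $x \bmod L$. The particle moves without kicks inside open arcs, called cells. When it reaches an end of a cell, called a gate, it is placed at a prescribed target point. We define its velocity by Eq. (3). Lemma 3 in Methods shows that such velocity curves are limits of curves generated by the noise (2).

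Take two *traps* $A$ and $B=-A$, and *guides* $W_1,\dots,W_k$ of total length $\Lambda$ with $W_{k+1-i}=-W_i$. These cells have disjoint closures. For a small distance $d$, impose the following rules.

- The right end of $W_i$ leads to the point a distance $d$ inside the left end of $W_{i+1}$.
- The left end of $W_{i+1}$ leads to the point a distance $d$ inside the right end of $W_i$.
- The right end of $W_k$ leads to a fixed point of $A$. Both ends of $A$ lead to the point a distance $d$ inside the right end of $W_k$.
- The mirror images of the last rule connect $W_1$ and $B$.

The cells form a chain $B,W_1,\dots,W_k,A$. Transfers across each link alternate in direction, so both directions share one frequency. Call these frequencies $n_0,\dots,n_k$. Visits to $B$ then occur with frequency $n_0$, and visits to $A$ with frequency $n_k$.

Complete crossings of a guide $W_i=(\alpha,\beta)$ also alternate in direction. Put $\sigma(x)=e^{[U(x)-Fx]/D}$. The crossing probability is $\int_\alpha^{\alpha+d}\sigma/\int_\alpha^\beta\sigma$ from the left and $\int_{\beta-d}^{\beta}\sigma/\int_\alpha^\beta\sigma$ from the right. Hence

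$$\frac{n_i}{n_{i-1}}=\frac{\int_\alpha^{\alpha+d}\sigma}{\int_{\beta-d}^{\beta}\sigma}\;\xrightarrow[d\to0]{}\;e^{[U(\alpha)-U(\beta)+F(\beta-\alpha)]/D}.$$

In the product over $i$ the potential cancels by symmetry, so $n_k/n_0\to e^{F\Lambda/D}$.

All the $n_i$ remain comparable, and a stay in a guide has mean duration $O(d)$. Only the traps contribute in the limit:

$$v(F)\to\frac{e^{\theta}\Delta_A+e^{-\theta}\Delta_B}{e^{\theta}\tau_A+e^{-\theta}\tau_B},\qquad\theta=\frac{F\Lambda}{2D}.\tag{8}$$

Here $\tau_A$ is the mean duration of a visit to $A$, and $\Delta_A=\langle\int(F-U')\,dt\rangle$ is the mean displacement during that visit. The quantities for $B$ are defined likewise.

The guides sense the force, and the traps convert the resulting imbalance into motion. Selection between two oppositely moving states also underlies earlier forms of ANM [2,3,8]. Here the state is stored in the position itself.

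*Proof of Theorem 1(b).* Choose a point $x_*\ne0,\pm L/2$ at which $U'$ is continuous. Let $A=(x_*-w,x_*+w)$, entered at its centre. Remove the closed $2w$-neighbourhoods of $\pm x_*$ from $(-L/2+2w,\,L/2-2w)$. The three remaining arcs, numbered from left to right, are the guides. Thus $\Lambda=L-12w$.

As $w\to0$, both $\tau_A$ and $\tau_B$ equal $(w^2/2D)[1+O(w)]$. Moreover $\Delta_A/\tau_A\to F-U'(x_*)$ and $\Delta_B/\tau_B\to F+U'(x_*)$. The right side of Eq. (8) therefore tends to

$$F-U'(x_*)\tanh\frac{FL}{2D}.$$

Since $U'$ is odd, we may let $U'(x_*)$ approach either $F_c$ or $-F_c$. By Lemma 3, each network curve lies in the closure $\mathcal C$ of the curves generated by the noise (2). Methods shows that $\mathcal C$ is closed under pointwise limits, and that convergence in $\mathcal C$ includes the derivative. This proves (b). ∎

### A solvable example with three kick lengths

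A much simpler noise already reverses the mobility in the triangular potential. Let $y$ be the position relative to a barrier top, and measure lengths in units of $L/40$. Let $g$ vanish except on narrow zones around the following points.

| position $y$ | $\pm2$ | $\pm3$ | $\pm7$ | $\pm(8+d)$ | $\pm(18+d)$ |
|---|---|---|---|---|---|
| kick length $g$ | 5 | 10 | 20 | 10 | 20 |

When the zones are narrow and the rate is high, a particle is kicked as soon as it reaches one of these points (Lemma 2). Modulo 40, the kicks act as

$$2\to\{7,-3\},\qquad-3\to\{7,-13\},\qquad7\to-13,$$

$$-8-d\to\{2-d,\,-18-d\},\qquad-18-d\to2-d.$$

So the point $2$ always leads to $-13$, and both $-8-d$ and $-18-d$ always lead to $2-d$. This is the network above with one guide $(-2,2)$ and the trap $A=(-18-d,-8-d)$, in which $U'=F_c$.

As $d\to0$, each trap is entered at its centre and has half-width $w=L/8$. For constant drift $c$, the mean displacement per visit is $w\tanh(cw/2D)$, and the mean duration is this quantity divided by $c$. Equation (8) becomes

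$$v(F)=\frac{e^{-\theta}T_+-e^{\theta}T_-}{\dfrac{e^{-\theta}T_+}{F_c+F}+\dfrac{e^{\theta}T_-}{F_c-F}},\qquad T_\pm=\tanh\frac{(F_c\pm F)L}{16D},\qquad\theta=\frac{FL}{20D}.\tag{9}$$

Differentiating at $F=0$ gives

$$\mu=\frac{\kappa}{\sinh\kappa}-\frac{2\kappa}{5},\qquad\kappa=\frac{\Delta U}{4D}.\tag{10}$$

The mobility is negative when $\sinh\kappa>5/2$, that is, when $\Delta U$ exceeds about $6.6D$. For $\Delta U=200$ and $D=0.01$ it is close to $-2000$. As $D\to0$, Eq. (9) gives $v\to-(F_c-F)$ throughout $0<F<F_c$, which saturates the bound (4).

The limits leading to Eq. (9) also hold for $v'$. Whenever Eq. (10) is negative, ANM is therefore present at sufficiently small nonzero zone width and $d$, with a finite kick rate.

### Position dependence and equilibrium

Kicks that are independent of position cannot reverse the response, by the ordering argument. Modulating the rate of a symmetric noise does not help either.

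**Proposition 2.** *If $Q(x,dz)=\lambda(x)\rho(dz)$ with $\rho$ even, then $Fv(F)\ge0$ for all $F$.*

For symmetric kicks, the amplitude distribution itself must therefore vary in space.

Reference [10] emphasizes that its unperturbed state is an equilibrium. This feature can also be kept under a static force, but only with locally biased kicks. Write $p_{\rm eq}\propto e^{-U/D}$ for the Gibbs density.

**Proposition 3.** *(a) If the kicks are unbiased and $p_0=p_{\rm eq}$, then $\mu>0$.*

*(b) Let $U$ be nondecreasing on $(0,L/2)$, and let $D>0$ be arbitrary. There are mirror-symmetric kicks for which the full dynamics at $F=0$ obeys detailed balance with weight $e^{-U/D}$, and $\mu$ is as negative as desired.*

Part (b) covers both potentials of Ref. [10] at every barrier height. It respects the second law because the kicks do not respond to $F$, and they supply the work once $F\neq0$. ANM around an equilibrium state was found earlier for a tracer in a lattice gas [11].

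## Discussion

We have shown that white active fluctuations can drive a single overdamped coordinate against a static force. The effect needs no inertia, internal state, memory, periodic driving or skewness. For unbiased kicks, Eqs. (5)–(7) give its exact threshold, optimal mobility, speed limit and stall force. These depend on the potential only through $F_c$ and $L$. To our knowledge, neither this form of ANM nor these limits have been established before.

The results have two limitations. First, the kick length is fixed at the launch point, as in the Itô prescription. This is what allows trajectories to exchange order, and it sets our model apart from that of Ref. [10]. Second, the optimum (5) is approached with high rates and finely structured amplitudes, and we give no convergence rate. The best performance at a prescribed kick rate remains open.

## Methods

### Stationary state

The generator is $\mathcal L_F=\mathcal A_F+\mathcal Q$, where

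$$\mathcal A_Ff=(F-U')f'+Df'',\qquad\mathcal Qf(x)=\int[f(x+z)-f(x)]\,Q(x,dz).$$

Add kicks of zero length so that the total rate is a constant $\Gamma$. The positions just before successive kicks form a Markov chain on the circle. One step consists of a kick followed by the kernel $\Gamma(\Gamma-\mathcal A_F)^{-1}$. This kernel is bounded below by a positive constant, Lipschitz in the final point, and analytic in $F$.

Doeblin's theorem gives a unique stationary density $p=p_F$, and it inherits these three properties. With $J=(F-U')p-Dp'$, it is characterized by

$$\int(Jf'+p\,\mathcal Qf)\,dx=0\quad\text{for all periodic Lipschitz }f.\tag{11}$$

Let $M$ be the stationary frequency of kicks of nonzero length. By Eq. (11), $J$ has total variation at most $2M$. Also $|\int J|\le|F|+F_c$. This bounds $J$, and then $\int|p'|$, $p$ and $p'$ in turn:

$$\|p\|_\infty+\|p'\|_\infty\le C(1+M),\tag{12}$$

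where $C$ depends only on $F$, $F_c$, $L$ and $D$.

### Sensitivity bound and proof of Theorem 1(a)

The following estimate is uniform in the kicks. It is a continuum counterpart of the support bound for finite Markov chains, which Owen and Horowitz derived from the matrix-tree theorem [12]. Related bounds for diffusions without jumps appear in Ref. [13].

**Lemma 1.** *Let $k$ be bounded, and let $\psi$ be periodic and Lipschitz. Suppose that $q=p\psi$ satisfies*

$$\int\Big\{\big[(F-U')q-Dq'+pk\big]f'+q\,\mathcal Qf\Big\}\,dx=0\tag{13}$$

*for all periodic Lipschitz $f$. Then $\max\psi-\min\psi\le D^{-1}\int|k|\,dx$.*

*Proof.* The square bracket equals $\psi J+p(k-D\psi')$. For a convex $\Phi\in C^2$, take $f=\Phi'(\psi)$ in Eq. (13) and $f=\Phi(\psi)-\psi\Phi'(\psi)$ in Eq. (11). Add the two identities. The terms containing $J$ cancel. Writing $\tilde\psi=\psi(x+z)$, we obtain

$$\int\Phi''(\psi)\,p\,\psi'(k-D\psi')\,dx=\iint p\,\big[\Phi(\psi)-\Phi(\tilde\psi)-(\psi-\tilde\psi)\Phi'(\tilde\psi)\big]Q(x,dz)\,dx\ge0.$$

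Here $\Phi''$ is an arbitrary nonnegative continuous function. Consequently

$$\int_{\psi^{-1}(N)}p\,\psi'(k-D\psi')\,dx\ge0\quad\text{for every Borel set }N.\tag{14}$$

Let $E$ be the set where $\psi'$ exists and $\psi'(k-D\psi')\ge0$. On $E$ we have $|\psi'|\le|k|/D$. Hence $\psi(E)$ lies in a Borel set $Z$ of measure at most $D^{-1}\int|k|$.

Let $N$ be the part of the range of $\psi$ outside $Z$. The integrand in (14) is strictly negative almost everywhere on $\psi^{-1}(N)$, so this set is null. Its Lipschitz image $N$ is null as well. The range of $\psi$ is an interval, so its length is at most the measure of $Z$. ∎

Differentiating Eq. (11) in $F$ gives Eq. (13) with $\psi=\psi_1:=\partial_F\ln p$ and $k=1$. Therefore

$$\max\psi_1-\min\psi_1\le L/D.\tag{15}$$

Since $p_0$ is even, integrating (15) over the force from $0$ to $F$ yields $|\ln[p_F(x)/p_F(-x)]|\le FL/D$. Equivalently,

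$$|p_F(x)-p_F(-x)|\le[p_F(x)+p_F(-x)]\tanh\frac{FL}{2D}.$$

Because $U'$ is odd, Eq. (3) reads $v-F=-\frac12\int U'(x)[p_F(x)-p_F(-x)]\,dx$. This proves (4). ∎

The lemma also controls derivatives. Since $\int p\psi_1=0$, Eq. (15) gives $|\psi_1|\le L/D$. A second differentiation gives Eq. (13) with $\psi=\partial_F^2p/p$ and $k=2\psi_1$. This $\psi$ also has zero mean, so $|\partial_F^2p|\le2(L/D)^2p$. Thus all unbiased kicks satisfy

$$|v'-1|\le F_cL/D,\qquad|v''|\le2F_c(L/D)^2.\tag{16}$$

Let $\mathcal C$ be the closure of the curves generated by the noise (2), under locally uniform convergence of $v$ and $v'$. By (16) and the Arzelà–Ascoli theorem, $\mathcal C$ is compact. Every pointwise convergent sequence in $\mathcal C$ therefore converges, together with its derivative, to an element of $\mathcal C$. This justifies the successive limits used in this paper.

### Fast kicks in narrow zones

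Let $S$ be a finite mirror-symmetric set of *stations* on the circle, with lengths $g_s=g_{-s}\in(0,L/2]$. In the associated *ideal process*, the particle moves without kicks off $S$. Whenever it reaches or lands on $s\in S$, it immediately jumps by $\pm g_s$ with equal probabilities. We assume:

1. Every cascade of such jumps leaves $S$ almost surely. We call its endpoint a landing point.
2. The finite Markov chain of successive landing points has a single closed class.

As usual for diffusions with jumps from the boundary [14], renewal theory gives the stationary density

$$p=\sum_un_uG(u,\cdot).\tag{17}$$

Here $G(u,\cdot)$ is the Dirichlet Green function of $\mathcal A_F$ on the arc between stations that contains the landing point $u$. The vector $n$ is the invariant measure of the landing chain, scaled so that $\int p=1$.

**Lemma 2.** *In Eq. (2), take $g=g_s$ on $[s-\ell,s+\ell]$, $g=0$ elsewhere, and $\lambda=\ell^{-2}$. For each $F$, the stationary density $p^\ell$ converges uniformly to (17) as $\ell\to0$. The velocity curve of the ideal process therefore belongs to $\mathcal C$.*

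*Proof.* Put $M_s=\lambda\int_{s-\ell}^{s+\ell}p^\ell$ and $M=\sum_sM_s$. For smooth periodic $f$, Eq. (11) gives

$$\int p^\ell\mathcal A_Ff\,dx+\sum_sM_s\Big[\tfrac12f(s+g_s)+\tfrac12f(s-g_s)-f(s)\Big]=O(\ell M).\tag{18}$$

Suppose $M\to\infty$ along a subsequence, and divide Eq. (18) by $M$. A limit of $(M_s/M)$ is then a probability measure on $S$ that is invariant under the jumps. This contradicts assumption 1, so $M$ is bounded.

By (12), any subsequence has a further subsequence along which $p^\ell\to p$ uniformly and $M_s\to m_s$. The average of $p^\ell$ over the zone around $s$ is $\ell M_s/2$, so $p(s)=0$. The limit of Eq. (18) is

$$J'=\sum_sm_s\Big[\tfrac12\delta_{s+g_s}+\tfrac12\delta_{s-g_s}-\delta_s\Big].\tag{19}$$

Let $P(s,\cdot)$ be the law of one jump from $s$. Between stations, Eq. (19) is a Dirichlet problem with point sources $n_u=\sum_sm_sP(s,u)$. Hence $p$ has the form (17).

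Let $H(u,s)$ be the probability that $s$ is the first station reached from $u$. The diffusive flux into $s$ is $\sum_un_uH(u,s)$. Evaluating Eq. (19) at $s$ gives

$$m_s=\sum_un_uH(u,s)+\sum_{s'}m_{s'}P(s',s).$$

By assumption 1, this system is solved by summing over cascades. Inserting the solution into $n_u=\sum_sm_sP(s,u)$ shows that $n$ is invariant for the landing chain. Assumption 2 and normalization determine $n$, so every subsequential limit is (17). ∎

In the solvable example both assumptions follow from the listed jumps. The points $\pm3$ and $\pm7$ lie outside the guide and the traps, so they are reached only by jumps.

### Relocations from symmetric kicks

**Lemma 3.** *Consider a mirror-symmetric relocation network with finitely many gates, none at $0$ or $L/2$, and targets that are not gates. Suppose the chain of successively visited gates has a single closed class. Then its velocity curve belongs to $\mathcal C$.*

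*Proof.* We replace each relocation by a cascade of fair jumps, using the gambler's doubling strategy. We then hide the intermediate stations from the diffusing particle.

*Step 1: perturbation.* Small symmetric displacements of gates and targets leave the allowed transitions unchanged, and the velocity depends continuously on them. We may therefore assume that $L$ and the gates in $(0,L/2)$ are linearly independent over $\mathbb Q$. We may also assume that each gate $x$ and its target $u$ satisfy $x-u=aL/2^n$, with $a$ odd and $n\ge1$.

*Step 2: doubling.* For each gate introduce the stations

$$s_j=u+2^j(x-u)\pmod L,\qquad j=0,\dots,n-1.$$

Let the kick length at $s_j$ be its distance from $u$ on the circle. A jump from $s_j$ leads to $u$ or to $s_{j+1}$, and $s_n=u$. The cascade from $s_0=x$ thus ends at $u$ with certainty.

The points of one cascade are distinct, because the fractions $2^ja/2^n$ have different denominators. Different cascades are disjoint, because each lies in its own class modulo $\mathbb QL$. We call the stations with $j\ge1$ relays.

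*Step 3: shielding.* For each relay $r$, add stations at $r\pm b$ with kick length $3b$. Take $b$ so small that the windows $[r-4b,r+4b]$ are disjoint and contain no other gate, target or relay.

The new jumps land at $r\pm2b$ or $r\pm4b$. No jump lands in $(r-b,r+b)$ except on $r$ itself, so diffusion never reaches a relay. From any landing point, either end of its original cell is reached with positive probability. Both assumptions of Lemma 2 hold, and the velocity curve of this ideal process lies in $\mathcal C$.

*Step 4: the shields vanish as $b\to0$.* Start at a target $u$ in an original cell $I$, viewed as an interval. Let $t_e$ be the time at which a gate is reached, and let $K$ be the number of shield jumps before then. For $f$ with Lipschitz derivative, Itô's formula gives

$$\langle f(x(t_e))\rangle-f(u)=\Big\langle\int_0^{t_e}\mathcal A_Ff\,dt\Big\rangle+\Big\langle\sum_{\rm jumps}\big[\tfrac12f(x+3b)+\tfrac12f(x-3b)-f(x)\big]\Big\rangle.\tag{20}$$

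Finiteness of the averages follows from the next two choices of $f$, applied first with bounded stopping times.

Take $f=e^{cx}$ with $Dc>|F|+F_c$. Then $\mathcal A_Ff$ is bounded below on $I$ by a positive constant, and the jump terms are nonnegative. Hence $\langle t_e\rangle$ is bounded uniformly in $b$.

Next take $f=\sum_{r\in I}|x-r|$. This is admissible because the path avoids the intervals $(r-b,r+b)$. Each jump term equals $2b$, and $\mathcal A_Ff$ is bounded. Hence $\langle K\rangle=O(1/b)$.

For any fixed $f$ with Lipschitz derivative, each jump term is $O(b^2)$. The last term of Eq. (20) is therefore $O(b)$.

Now solve $\mathcal A_Ff=0$ on $I$ with boundary values $0$ and $1$. Also solve $\mathcal A_Ff=-1$ and $\mathcal A_Ff=-U'$ with zero boundary values. Equation (20) shows that the exit probabilities, $\langle t_e\rangle$ and $\langle\int_0^{t_e}U'dt\rangle$ converge to their values in the original network. These quantities determine the velocity, which therefore converges too. ∎

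### Proofs of Propositions 2 and 3

For unbiased kicks, $\int U'p_0=0$. The Fredholm alternative gives a periodic $\varphi$ with $\mathcal L_0\varphi=U'$. The function $h=x+\varphi$ then satisfies $\mathcal L_0h=0$, so

$$v(F)=\int p_F\,\mathcal L_Fh\,dx=F\int p_F\,h'\,dx.\tag{21}$$

*Proposition 2.* Assume first that $U$ and $\lambda$ are smooth, $\lambda>0$, and $\rho$ has full support. Then $h\in C^2$. By Eq. (21), it suffices to show that $h$ is nondecreasing.

Otherwise $h(y)-h(x)$ attains a negative minimum over $x\le y$ at some $x<y$. There $h'(x)=h'(y)=0$ and $h''(y)\ge0\ge h''(x)$. Evaluate $\mathcal L_0h=0$ at both points, divide each equation by the local rate, and subtract. This gives

$$\int\big\{[h(y+z)-h(x+z)]-[h(y)-h(x)]\big\}\rho(dz)\le0.$$

The integrand is continuous and nonnegative, so it vanishes for every $z$. Thus $h$ drops by a fixed amount over every interval of length $y-x$. This contradicts $h(x)/x\to1$ as $x\to\infty$.

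In the general case, mollify $U$ and $\lambda$, add a small constant to $\lambda$, and mix a small centred Gaussian component into $\rho$. By (12) and uniqueness in Eq. (11), the stationary densities converge uniformly as these changes are removed. The velocities converge with them. ∎

*Proposition 3(a).* The density $p_{\rm eq}$ is invariant for both $\mathcal L_0$ and $\mathcal A_0$, and hence for $\mathcal Q$. Therefore

$$\int p_{\rm eq}\,\varphi\,\mathcal Q\varphi\,dx=-\tfrac12\iint p_{\rm eq}[\varphi(x+z)-\varphi(x)]^2Q(x,dz)\,dx\le0.$$

Multiply $\mathcal A_0h+\mathcal Q\varphi=0$ by $p_{\rm eq}\varphi$ and integrate by parts. This gives $\int p_{\rm eq}h'(h'-1)\le0$. By Eq. (21), $\mu=\int p_{\rm eq}h'\ge\int p_{\rm eq}h'^2>0$. ∎

*Proposition 3(b).* Fix a rate $\gamma>0$ and an integer $n\ge0$. For $|x|<L/2$, let the particle jump at rate $\gamma$ to $-x-nL\,\mathrm{sgn}\,x$, and extend the displacement periodically. This map of the line is an involution that preserves length and $U$. Detailed balance with weight $e^{-U/D}$ therefore holds at $F=0$.

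Modulo $L$ the jump is the reflection $x\to-x$, so $p_F$ does not depend on $n$. The velocity is

$$v=F-\int_{-L/2}^{L/2}\big[U'+\gamma(2x+nL\,\mathrm{sgn}\,x)\big]p_F\,dx.$$

At $F=0$, the function $\psi_1=\partial_F\ln p$ is odd and periodic. It therefore vanishes at $0$ and $L/2$. Equation (13) with $k=1$ becomes

$$-D(p_{\rm eq}\psi_1')'+2\gamma p_{\rm eq}\psi_1=-p_{\rm eq}'.$$

On $(0,L/2)$ the right side is nonnegative and not identically zero. By the maximum principle, the same holds for $\psi_1$. Hence

$$\mu=\mu\big|_{n=0}-2n\gamma L\int_0^{L/2}p_{\rm eq}\psi_1\,dx\;\longrightarrow\;-\infty\qquad(n\to\infty).\qquad∎$$
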